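# THE $M/GI/\infty$ QUEUE WITH RANKED SERVERS IN HEAVY TRAFFIC

Claude

*Autonomous unpublished manuscript*

We consider an infinite-server queue with Poisson arrivals in which each customer takes the lowest-numbered idle server. This is also the standard model of first-fit storage for items of unit size. The service time distribution need only have a finite mean. We first determine the wasted space, that is, the number of idle servers below the highest busy one, as the load $\lambda$ grows. For unbounded service times it is asymptotic to $\sqrt{2\lambda\log m_\lambda}$, where $m_\lambda$ is the expected maximum of $\lceil\sqrt\lambda\rceil$ service times. No assignment rule that is ignorant of present and future service times does asymptotically better. We then obtain limit laws for the highest busy server. Depending on the tail of the service time, the limit is expressed through the maximum of a Gaussian process, is Gumbel, or involves the exponential functional of Brownian motion. These results extend those of Coffman, Kadota and Shepp and of Aldous for exponential service times.

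**1. Introduction.** Customers arrive as a Poisson process of rate $\lambda$ to servers numbered $1,2,\dots$. Each takes the lowest-numbered idle server and keeps it for an independent service time of mean one. In steady state, let $Q$ be the number of busy servers and $R$ the index of the highest busy server. The difference $W=R-Q$ is the *wasted space*. The model describes sequential hunting in a telephone exchange, first-fit allocation of memory, and parking as near as possible to an entrance. The heavy-traffic behavior of $R$ and $W$ has been understood for exponential service times since the 1980s. To our knowledge, for general service times even the order of magnitude of $W$ has remained open. We settle this question for every distribution with a finite mean.

Kosten [11] found the joint law of the numbers of busy servers below and above a given rank, and Preater [17] later gave a probabilistic derivation. Newell [14] devoted a monograph to heavy-traffic approximations. Coffman, Kadota and Shepp [5] obtained an explicit formula for the law of $R$ and proved that $EW=o(\lambda)$. Aldous [1] related $R$ to the extremes of the Ornstein–Uhlenbeck process and showed that the wasted space is asymptotic to $\sqrt{2\lambda\log\log\lambda}$. Knessl [10] and Sohn and Knessl [20] derived asymptotic expansions for the laws of $R$ and $W$. Eschenfeldt, Gross and Pippenger [9] studied the lowest idle server. More recently, Ernst, Stolyar and Wang [8] and Stolyar [21] proved asymptotic optimality on the scale $\lambda$ in models with several item sizes or with packing constraints. All of these results concern exponential service times. First-fit storage for a single-server queue, as in [4], is a different model, since the sojourn times there are dependent.

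Both the law of $Q$ and the mean number of busy servers above a given rank are insensitive to the service time distribution. This yields the general bound $EW=O(\sqrt{\lambda\log\lambda})$. The wasted space, however, turns out to be far from insensitive. Let $G$ be the tail of the service time $S$, and set

$$T(u)=\int_0^\infty\frac{uG(t)}{1+uG(t)}\,dt,\qquad r(t)=\int_t^\infty G(s)\,ds. \tag{1.1}$$

Within a factor of two, $T(k)$ is the expected maximum of $k$ service times. Theorem 4.1 shows that, for every unbounded $S$,

$$\frac{W}{\sqrt{2\lambda\log T(\sqrt\lambda)}}\to1\qquad\text{in }L^1, \tag{1.2}$$

and that first-fit is optimal on this scale, including the constant. For a Pareto tail of index $\alpha$, the denominator is asymptotic to $\sqrt{\alpha^{-1}\lambda\log\lambda}$. For bounded $S$, Theorem 5.1 identifies the limit of $(R-\lambda)/\sqrt\lambda$.

For unbounded $S$, the fluctuations of $R$ are governed by $\gamma=\lim r(t)\log t$. If $\gamma=0$, they are Gumbel (Theorem 5.2). If $\gamma>0$, the limiting distribution function is

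$$y\mapsto E\exp\Big(-e^{-y}\int_0^{2\gamma}e^{\beta(s)-s/2}\,ds\Big), \tag{1.3}$$

where $\beta$ is a standard Brownian motion (Theorem 5.3). The case $\gamma=\infty$ is included under a monotonicity assumption. In that case neither the limit nor the normalization depends on the service time distribution.

Our method avoids a Markovian description of the system. The first $\ell$ servers form a loss system, and we express its overflow in terms of the infinite-server queue with the same input, as Reed [18] does for the queue length of the $G/GI/N$ queue. A ballot-type identity in the manner of Takács [22] bounds the maximum of the infinite-server queue from above, and Erlang's formula supplies the matching lower bound. Neither step requires smoothness of $G$. The picture of overflow arriving in rare clumps is due to Aldous [1, 2]. The conditions on $r(t)\log t$ are those of Berman [3] and of Mittal and Ylvisaker [13] for Gaussian maxima, although the limit (1.3) differs from theirs.

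Section 2 sets out the system equations, and Section 3 proves the maximal inequality. Section 4 contains the first-order results and Section 5 the limit laws. Section 6 lists some remaining questions. The proof of the Cox approximation used in Section 5 is in the Appendix.

1.1. *Notation.* The service time $S$ has distribution $F=1-G$, with $F(0)=0$ and $ES=1$. This is only a normalization, since customers with zero service time may be discarded and time may be rescaled. Limits are taken as $\lambda\to\infty$ with $F$ fixed, unless stated otherwise. The letter $C$ denotes constants that do not depend on $\lambda$.

We write $\phi$ and $\Phi$ for the standard normal density and distribution function. Set $\pi^\mu_n=e^{-\mu}\mu^n/n!$ and $\pi_n=\pi_n^\lambda$. By Stirling's formula, uniformly over integers $n=\lambda+z\sqrt\lambda$ with $|z|\le\lambda^{1/7}$,

$$\pi_n=(1+o(1))\,\phi(z)/\sqrt\lambda. \tag{1.4}$$

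The following bounds are immediate from (1.1):

$$T(u)\le u,\qquad T(u)\le T(cu)\le cT(u)\ \ (c\ge1),\qquad \int_0^\infty (uG(t)\wedge1)\,dt\le2T(u). \tag{1.5}$$

Since $(1-g)^k\le(1+kg)^{-1}$, independent service times satisfy

$$T(k)\le E\max(S_1,\dots,S_k)\le2T(k). \tag{1.6}$$

Finally, $T(u)$ increases to the essential supremum of $S$ as $u\to\infty$.

**2. System equations for the ranked-server queue.** Customers are the points $(a,s)$ of a Poisson process $\Pi$ on $\mathbb R\times(0,\infty)$ with intensity $\lambda\,da\,F(ds)$. Customer $(a,s)$ is present during $[a,a+s)$. Let $Q(t)$ be the number present at time $t$, and set

$$M_h=\max_{0\le t\le h}Q(t).$$

The process $Q$ is stationary and ergodic with Poisson$(\lambda)$ marginals, so it vanishes at arbitrarily negative times. The first-fit assignment is therefore well defined and stationary. We let $R(t)$ be the highest busy server, with $R(t)=0$ for an empty system. The variables $Q$, $R$ and $W$ refer to time 0.

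We use several standard properties of $Q$. The number of customers present at both $s$ and $t$ is Poisson with mean $\lambda r(|t-s|)$. The departure times form a Poisson process of rate $\lambda$. Given $Q(0)$, the residual service times are i.i.d. with density $G$. The process is reversible, because $(a,s)\mapsto(-a-s,s)$ preserves the intensity.

By Bernstein's inequality, a Poisson variable of mean $v$ deviates from $v$ by $z$ or more with probability at most $2\exp(-z^2/(2(v+z)))$. Applying the maximal form of this inequality to arrivals and to departures gives

$$P\Big(\sup_{0\le t\le\delta}|Q(t)-Q(0)|\ge2z\Big)\le4\exp\Big(-\frac{z^2}{2(\lambda\delta+z)}\Big). \tag{2.1}$$

The same bound holds for the customers whose service times lie in a given set, with their arrival rate in place of $\lambda$.

Now fix an integer $\ell\ge1$. A customer *overflows* if it is assigned a server above $\ell$. The first $\ell$ servers form an $M/GI/\ell/\ell$ loss system. Erlang's theorem [23] states that, in steady state, the number of busy servers in this system has the law of $Q$ conditioned on $Q\le\ell$, and that given this number the residual service times are i.i.d. with density $G$. Arrivals see the same distribution. In particular, overflows occur at rate $\lambda B_\ell$, where

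$$B_\ell=\pi_\ell/P(Q\le\ell).$$

Given the overflow times, the service times of the overflowing customers are i.i.d. with distribution $F$. To see this, give each customer two independent service times, the first to be used on a server at or below $\ell$ and the second otherwise. The choice between them depends only on the past, so the law of the system is unchanged. The overflow times do not involve the second service times, which proves the claim.

Let $\mathcal N_a$ be the event that no overflow customer of age at least $a$ is present at time 0. Then $\mathcal N_0=\{R\le\ell\}$, and

$$P(\mathcal N_a)=E\prod_{t\ge a:\ -t\text{ is an overflow time}}F(t). \tag{2.2}$$

The next proposition links the overflow process to $Q$.

PROPOSITION 2.1. *Let $L$ be the number of overflows in $(0,h]$, let $L^0$ be the number of these with service time at most $h$, and set $H=(M_h-\ell)^+$. Then $L>0$ implies $H>0$, and*

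$$L\le H+L^0,\qquad EL=\lambda B_\ell h,\qquad EL^0=F(h)\,EL.$$

PROOF. At the last overflow in $(0,h]$, the first $\ell$ servers are busy and the arriving customer is present. So are all $L-L^0$ overflow customers of this interval whose service times exceed $h$. Hence $M_h\ge\ell+\max(1,L-L^0)$ whenever $L>0$. The expectations follow from the preceding discussion. □

**3. A maximal inequality.** This section bounds the upper tail of $M_h$, uniformly in $F$. We need a known comparison between the binomial and Poisson laws (see [7]), whose short proof we include.

LEMMA 3.1. *For $0\le q<1$ and $0\le k\le n$,*

$$\binom nk q^k(1-q)^{n-k}\le\frac{\pi_k^{nq}}{1-q}.$$

PROOF. Assume $q>0$ and let $f(s)=\log\frac{1-s}{1-q}$. The logarithm of the ratio of the binomial probability to $\pi_k^{nq}$ is

$$\sum_{0\le i<k}f(i/n)+n\log(1-q)+nq.$$

The function $f$ is decreasing and changes sign at $q$. The sum is therefore at most

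$$f(0)+n\int_0^qf(s)\,ds=-\log(1-q)-n\log(1-q)-nq.\qquad\square$$

PROPOSITION 3.1. *For every $\lambda>0$, $0<h<1$ and integer $n=\lambda+z\sqrt\lambda$ with $z>0$,*

$$P(M_h>n)\le\frac{h(n-\lambda)\pi_n}{1-h}\Big(1+\frac2{z\sqrt h}\Big)^2. \tag{3.1}$$

PROOF. If $Q(0)\le n<M_h$, then level $n$ is first exceeded at an arrival. The Mecke formula ([12], Theorem 4.1) and reversibility give

$$P(M_h>n)=P(Q>n)+\lambda\pi_n\int_0^hP(M_t\le n\mid Q(0)=n)\,dt. \tag{3.2}$$

Given $Q(0)=n$, the departures of the initial customers during $[0,h]$ consist of a binomial$(n,q)$ number of i.i.d. points with density $G/q$, where $q=1-r(h)\le h$. They are independent of the customers arriving after time 0. By Lemma 3.1, their law has density at most $(1-h)^{-1}$ with respect to the law of a Poisson process of intensity $nG(t)$.

Raising this intensity to $\lambda G(t)+n-\lambda$ can only increase the probability that the queue length never exceeds its starting value. In the unconditioned system, the initial customers depart as a Poisson process of intensity $\lambda G(t)$. Consequently, for $t\le h$,

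$$P(M_t\le n\mid Q(0)=n)\le\frac1{1-h}P\Big(\max_{[0,t]}V\le0\Big), \tag{3.3}$$

where $V(t)=Q(t)-Q(0)-\Xi(t)$ and $\Xi$ is an independent Poisson process of rate $n-\lambda$.

The process $V$ has stationary increments and jumps of size $\pm1$. Count its downward jumps, at times $\zeta\in(0,h]$, for which $V\le V(\zeta)$ on $[\zeta,h]$. There is exactly one for each integer $k$ with $V(h)\le k<\max_{[0,h]}V$, namely the last jump from $k+1$ to $k$.

Downward jumps occur at total rate $n$. Adding a customer who departs at $\zeta$, or a point of $\Xi$ at $\zeta$, does not affect the increments of $V$ after $\zeta$. The Mecke formula therefore yields

$$n\int_0^hP\Big(\max_{[0,t]}V\le0\Big)dt=E\Big[\max_{[0,h]}V-V(h)\Big]\le4\sqrt{\lambda h}+(n-\lambda)h. \tag{3.4}$$

For the inequality we used $V(t)\le Q(t)-Q(0)$ and Doob's $L^2$ inequality for the centered arrival and departure processes.

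Finally,

$$P(Q>n)\le\pi_n\sum_{k\ge1}(\lambda/n)^k=(n-\lambda)\pi_n/z^2.$$

Substituting this, (3.3) and (3.4) into (3.2), and using $\lambda\le n$, proves (3.1). □

The rate $(n-\lambda)\pi_n\approx z\phi(z)$ in (3.1) is the one given by Pickands [16] for a Gaussian process with covariance $1-|t|+o(|t|)$. Lemma A.1 shows that it is asymptotically exact here as well.

**4. First-order results.** We prove an upper bound for first-fit and a lower bound for a general class of rules, and then combine them in Theorem 4.1.

PROPOSITION 4.1. *For every $\lambda>0$ and integer $\ell\ge\lambda+\sqrt\lambda$,*

$$E(R-\ell)^+\le15\big(1+4T(\sqrt\lambda)\big)\,\ell\pi_\ell.$$

PROOF. Take $h=1/2$. Proposition 3.1 gives $P(H>0)\le15(\ell-\lambda)\pi_\ell$. Cantelli's inequality gives $P(Q\le\ell)\ge1/2$, so $EL\le\lambda\pi_\ell\le\sqrt\lambda(\ell-\lambda)\pi_\ell$. Divide the past into intervals of length $1/2$. By Proposition 2.1 and (1.5),

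$$P(R>\ell)\le\sum_{j\ge0}\min\{P(H>0),\,G(j/2)EL\}\le15\big(1+4T(\sqrt\lambda)\big)(\ell-\lambda)\pi_\ell.$$

Now sum over levels, using $\sum_{n\ge\ell}(n-\lambda)\pi_n=\ell\pi_\ell$. □

Let $S_1,S_2,\dots$ be the service times of the successive customers arriving after time 0. Let $\mathcal F_0$ be a $\sigma$-field independent of this sequence. It contains all arrival times, the service times and servers of the earlier customers, and any auxiliary randomness. Set $\mathcal F_i=\mathcal F_0\vee\sigma(S_1,\dots,S_i)$.

A rule is *admissible* if customer $i$ is assigned an idle server in an $\mathcal F_{i-1}$-measurable way and keeps that server until departure. First-fit is admissible. We write $R'(t)$ for the highest busy server under a given admissible rule. The process $Q$ is the same under all rules.

PROPOSITION 4.2. *For every admissible rule, all integers $\ell,k\ge1$ and all $D>0$, almost surely,*

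$$\limsup_{t\to\infty}\frac1t\int_0^t1\{R'(s)\le\ell\}\,ds\le P(M_D<\ell+k)+\frac D{T(k)}. \tag{4.1}$$

PROOF. Let $\mathcal T$ be the set of $t\ge0$ such that $R'(t)\le\ell$ and $\max_{[t,t+D]}Q\ge\ell+k$. By the ergodic theorem for $Q$, it suffices to show that $\mathcal T$ has upper density at most $D/T(k)$. Call a customer *high* if its server is above $\ell$. If $t\in\mathcal T$, then at least $k$ high customers arrive during $(t,t+D]$.

Set $e_0=0$. Given $e_{m-1}$, select the first $k$ high customers to arrive after $e_{m-1}$. Let $f_m$ be the last of their arrival times, $e_m$ the last of their departure times, and $X_m$ the largest of their service times. If this construction terminates, then $\mathcal T$ is bounded and we are done.

Otherwise, $\mathcal T$ does not meet $[f_m,e_m)$, since a high customer is present throughout that interval. Every $t\in\mathcal T\cap[e_{m-1},f_m)$ satisfies $f_m\le t+D$. Thus $\mathcal T\cap[e_{m-1},e_m)$ has measure at most $D$.

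Whether customer $i$ is selected is determined by $\mathcal F_{i-1}$. Hence the selected service times, padded with independent copies if the construction terminates, are i.i.d. with distribution $F$. Since $e_m-e_{m-1}\ge X_m$, the strong law and (1.6) give $\liminf e_m/m\ge T(k)$. This proves the density bound. □

For unbounded $S$ and large $\lambda$, define

$$b_\lambda=\sqrt{2\log T(\sqrt\lambda)}.$$

Then $b_\lambda\to\infty$ and $b_\lambda\le\sqrt{\log\lambda}$. We can now state our first main result.

THEOREM 4.1. *Suppose that $S$ is unbounded. Then $W/(b_\lambda\sqrt\lambda)\to1$ in $L^1$, and $EW\le(b_\lambda+C)\sqrt\lambda$ for large $\lambda$. Moreover, for each $\varepsilon>0$ and all sufficiently large $\lambda$, every admissible rule satisfies*

$$\liminf_{t\to\infty}\frac1t\int_0^t(R'(s)-Q(s))\,ds\ge(1-\varepsilon)b_\lambda\sqrt\lambda\qquad\text{a.s.} \tag{4.2}$$

PROOF. Write $b=b_\lambda$. For $\ell=\lceil\lambda+b\sqrt\lambda\rceil$, (1.4) gives $\ell\pi_\ell\sim\sqrt{\lambda/(2\pi)}\,/\,T(\sqrt\lambda)$. The bound on $EW=ER-\lambda$ follows from Proposition 4.1.

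Next fix $\varepsilon\in(0,1/3)$ and set $D=T(\sqrt\lambda)/b=e^{b^2/2}/b$. We claim that

$$P\big(M_D<\lambda+(1-\varepsilon)b\sqrt\lambda\big)\to0. \tag{4.3}$$

Choose $K$ so that $v=E[S;S\le K]$ satisfies $(1-\varepsilon/2)\sqrt v>1-\varepsilon$. At the times $K,2K,\dots,\lfloor D/K\rfloor K$, count the customers present whose service times are at most $K$. These counts are i.i.d. Poisson$(\lambda v)$. By (1.4), each exceeds $\lambda v+(1-\varepsilon/2)b\sqrt{\lambda v}$ with probability at least

$$\exp\big(-(1-\varepsilon/2)^2b^2/2+o(b^2)\big).$$

Hence the largest of them does so with probability tending to one. The remaining customers are independent of these counts. At the first sampling time that attains the maximum, their number is therefore Poisson$(\lambda(1-v))$, which is within $O(\sqrt\lambda)$ of its mean in probability. This proves (4.3).

Apply Proposition 4.2 with $k=\lceil\sqrt\lambda\rceil$ and $\ell=\lfloor\lambda+(1-2\varepsilon)b\sqrt\lambda\rfloor$. By (4.3), the right-hand side of (4.1) tends to zero. Also $P(Q>\lambda+\varepsilon b\sqrt\lambda)\to0$. Thus $R'-Q\ge(1-3\varepsilon)b\sqrt\lambda$ outside a set of times of upper density $o(1)$, uniformly over rules. Since $R'\ge Q$ and $\varepsilon$ is arbitrary, (4.2) follows.

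For first-fit, stationarity and Fatou's lemma give $P(W<(1-3\varepsilon)b\sqrt\lambda)\to0$. Together with $W\ge0$ and the upper bound on $EW$, this proves convergence in $L^1$. □

EXAMPLE 1. Evaluating $T$ gives the following asymptotic equivalents for $EW$.

| Service time | Wasted space |
|---|---|
| Exponential | $\sqrt{2\lambda\log\log\lambda}$ |
| Weibull with shape $\kappa$ | $\sqrt{2\kappa^{-1}\lambda\log\log\lambda}$ |
| Lognormal with $\operatorname{Var}(\log S)=\varsigma^2$ | $\sqrt{2\varsigma\lambda}\,(\log\lambda)^{1/4}$ |
| $G$ regularly varying with index $-\alpha\le-1$ | $\sqrt{\alpha^{-1}\lambda\log\lambda}$ |

The first line is the result of Aldous [1]. The last line with $\alpha=1$ shows that the general bound $b_\lambda\le\sqrt{\log\lambda}$ is asymptotically attained.

**5. Distributional limit results.** We now turn to the fluctuations of $R$. We treat bounded service times first. For unbounded service times we state a Cox approximation and derive two limit theorems from it.

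5.1. *Bounded service times.* Let $X$ be the continuous, centered, stationary Gaussian process with covariance $r(|t|)$. On compact intervals, $(Q(\cdot)-\lambda)/\sqrt\lambda\Rightarrow X$. Indeed, the finite-dimensional distributions converge by the central limit theorem for Poisson variables. Tightness with continuous limits holds because $Q(t)-Q(0)$ is a difference of two Poisson processes of rate $\lambda$.

THEOREM 5.1. *If $S$ has essential supremum $\bar s<\infty$, then $(R-\lambda)/\sqrt\lambda$ converges weakly to the distribution*

$$\Psi(x)=P\Big(\max_{0\le t\le\bar s}X(t)\le x\Big)\Big/\Phi(x),$$

*and $EW/\sqrt\lambda\to\int x\,d\Psi(x)$.*

PROOF. Start an infinite-server queue with the customers who occupy the first $\ell$ servers at time 0, and feed it all later arrivals. By Erlang's theorem, its law is that of $Q(\cdot)$ given $Q(0)\le\ell$. It exceeds $\ell$ during $[0,t]$ exactly when there is an overflow, and it exceeds $\ell$ by at most the number of overflows. By stationarity and (2.2), for $t<\bar s$ and $k\ge1$,

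$$\frac{P(M_{\bar s}\le\ell)}{P(Q\le\ell)}\le P(R\le\ell)\le\frac{P(M_t<\ell+k)}{P(Q\le\ell)}+F(t)^k.$$

Take $\ell=\lfloor\lambda+x\sqrt\lambda\rfloor$. Let $\lambda\to\infty$, then $k\to\infty$, and then $t\uparrow\bar s$. This gives $P(R\le\ell)\to\Psi(x)$ at all continuity points of $\Psi$. Proposition 4.1, together with $T\le\bar s$ and $R\ge Q$, gives tightness and uniform integrability as $\lambda\to\infty$. □

EXAMPLE 2. For deterministic service times, Slepian's formula [19] gives $P(\max_{[0,1]}X\le x)=\Phi(x)^2-\phi(x)(x\Phi(x)+\phi(x))$. Hence

$$\Psi(x)=\Phi(x)-x\phi(x)-\phi(x)^2/\Phi(x).$$

5.2. *A Cox approximation.* From now on, $\ell=\ell_\lambda$ is an integer such that

$$x=\frac{\ell-\lambda}{\sqrt\lambda}\to\infty,\qquad x=O(\sqrt{\log\lambda}). \tag{5.1}$$

Set

$$u=\frac{\sqrt\lambda}x,\qquad c_0=\frac{1-r(1)}{16}>0,\qquad\tau=e^{c_0x^2},\qquad\sigma=E[S;S>\tau].$$

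Note that $\ell/\lambda=1+1/u$ and

$$\sigma\le2E(S-\tau/2)^+=2r(\tau/2)\to0. \tag{5.2}$$

A customer is *long* if its service time exceeds $\tau$, and *short* otherwise. Let $J(t)$ be the number of long customers present at time $t$. It is Poisson with mean $\lambda\sigma$. Define

$$Z(t)=(1+1/u)^{J(t)}e^{-\lambda\sigma/u}.$$

More generally, for a set $\mathcal A$ of points with finite intensity $|\mathcal A|$, let $Z_{\mathcal A}=(1+1/u)^{\Pi(\mathcal A)}e^{-|\mathcal A|/u}$. The Poisson generating function gives

$$EZ_{\mathcal A}=1,\qquad E[Z_{\mathcal A}Z_{\mathcal B}]=\exp\big(|\mathcal A\cap\mathcal B|/u^2\big). \tag{5.3}$$

Finally, set

$$w(t)=\frac{uG(t)}{1+uG(t)},\qquad\Lambda_a=x\phi(x)\int_a^\infty w(t)Z(-t)\,dt.$$

These quantities have a simple interpretation. Clumps of overflow occur at rate $x\phi(x)$, and the long customers multiply this rate by $Z$. A clump has an approximately geometric size with mean $u$. Thus $w(t)$ approximates the probability that a clump of age $t$ has a survivor.

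PROPOSITION 5.1. *Assume (5.1), and let $a=a_\lambda\ge0$ be such that $E\Lambda_a$ is bounded. Then*

$$P(\mathcal N_a)-Ee^{-\Lambda_a}\to0.$$

The proof is given in the Appendix.

5.3. *The Gumbel limit.* For large $\lambda$, define

$$c_\lambda=\Big(2\log\frac{b_\lambda T(\sqrt\lambda/b_\lambda)}{\sqrt{2\pi}}\Big)^{1/2}.$$

By (1.5), $c_\lambda^2=b_\lambda^2+O(\log b_\lambda)$.

THEOREM 5.2. *Suppose that $S$ is unbounded and $r(t)\log t\to0$ as $t\to\infty$. The latter condition holds whenever $E[S\log^+S]<\infty$. Then, for every $y\in\mathbb R$,*

$$P\big(R\le\lambda+(c_\lambda+y/c_\lambda)\sqrt\lambda\big)\to\exp(-e^{-y}).$$

PROOF. Let $\ell$ be the integer part of the stated level. Then (5.1) holds and $x\sim b_\lambda$. By (1.5), $xT(u)\sim b_\lambda T(\sqrt\lambda/b_\lambda)$, and hence

$$E\Lambda_0=x\phi(x)T(u)\to e^{-y}.$$

By (5.2), $x^2\sigma\le2c_0^{-1}r(\tau/2)\log\tau\to0$. By (5.3), $\operatorname{Var}Z(t)=e^{x^2\sigma}-1\to0$. Therefore $\Lambda_0\to e^{-y}$ in $L^1$, and Proposition 5.1 applies with $a=0$.

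The sufficiency of the moment condition follows from $r(t)\log t\le E[S\log S;S>t]$ for $t\ge1$. □

In particular, the fluctuations of $R$ are of smaller order than those of $Q$. It follows that $W/\sqrt\lambda-c_\lambda$ is asymptotically standard normal.

5.4. *The heaviest tails.* When $r(t)\log t$ does not vanish, the factor $Z$ survives in the limit. Let $\beta$ be a standard Brownian motion, and set

$$A_K=\int_0^Ke^{\beta(s)-s/2}\,ds,\qquad d_\lambda=(\log\lambda-2\log\log\lambda-\log2\pi)^{1/2}.$$

THEOREM 5.3. *Suppose that $r(t)\log t\to\gamma\in(0,\infty]$ as $t\to\infty$. If $\gamma=\infty$, suppose also that $r(t)\log t$ is eventually nondecreasing. Then, for every $y\in\mathbb R$,*

$$P\big(R\le\lambda+(d_\lambda+y/d_\lambda)\sqrt\lambda\big)\to E\exp(-e^{-y}A_{2\gamma}).$$

PROOF. Let $\ell$ be the integer part of the stated level. Then (5.1) holds, and

$$\lambda B_\ell\sim\sqrt\lambda\,\phi(x)\sim e^{-y}x^2,\qquad\log u\sim x^2/2. \tag{5.4}$$

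The function $r$ is continuous and strictly decreasing. It is also slowly varying; when $\gamma=\infty$, this follows from $1\ge r(2t)/r(t)\ge\log t/\log 2t$ for large $t$. For $0<s\le x^2$, define $t(s)$ by $x^2r(t(s))=s$. Since $r'=-G$ almost everywhere, a change of variables gives

$$\Lambda_a=(e^{-y}+o(1))\int_0^{x^2r(a)}\frac{Z(-t(s))}{1+uG(t(s))}\,ds. \tag{5.5}$$

Fix $0<K<2\gamma$ and write $t_*=t(K)$. Then $x^{-2}\log t_*\to\gamma/K>1/2$. Hence $t_*>\max(u,\tau)$ for large $\lambda$, and $uG(t_*)\le u/t_*\to0$.

*Customers older than $t_*$:* Let $N(s)$ count the customers present at time 0 whose ages are at least $t(s)$. This is a Poisson process of rate $\lambda/x^2=u^2$ on $[0,x^2]$. Set $\hat Z(s)=(1+1/u)^{N(s)}e^{-us}$. By Donsker's theorem, $\log\hat Z$ converges weakly on $[0,K]$ to the process $\beta(s)-s/2$. Therefore $\int_0^K\hat Z(s)\,ds\Rightarrow A_K$.

Let $s,s'\le K$. The customers counted by $N(s')$ are long. Those among them who are present at time $-t(s)$ are exactly the ones counted by $N(s\wedge s')$. By (5.3),

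$$E[Z(-t(s))\hat Z(s')]=E[\hat Z(s)\hat Z(s')]=e^{s\wedge s'}.$$

Writing $\Delta=|t(s)-t(s')|$, we obtain

$$E\Big(\int_0^K\big(Z(-t(s))-\hat Z(s)\big)ds\Big)^2\le\int_0^K\!\!\int_0^K\big(e^{x^2(\sigma\wedge r(\Delta))}-e^{s\wedge s'}\big)\,ds\,ds'. \tag{5.6}$$

For $s<s'$, slow variation implies $t(s')/t(s)\to0$, and so $x^2r(\Delta)\to s$. Thus the integrand in (5.6) has a nonpositive upper limit off the diagonal.

If $\gamma<\infty$, the integrand is bounded, because $x^2\sigma=O(1)$ by (5.2). If $\gamma=\infty$, the monotonicity assumption gives $x^2r(\Delta)\le2K$ on the set $\{\Delta\ge\sqrt{t_*}\}$. The complementary set has measure at most

$$2K\sqrt{t_*}\,x^2G(t_*)\le2Kx^2/\sqrt{t_*}=o(e^{-x^2}),$$

and on it the integrand is at most $e^{x^2}$. In both cases, Fatou's lemma shows that the left-hand side of (5.6) tends to zero.

By (5.5), $\Lambda_{t_*}$ has bounded mean and $\Lambda_{t_*}\Rightarrow e^{-y}A_K$. Proposition 5.1 now gives

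$$P(\mathcal N_{t_*})\to E\exp(-e^{-y}A_K). \tag{5.7}$$

*Younger customers when $\gamma<\infty$:* Let $0<\varepsilon<1$. Use $w\le1$ below $u^{1-\varepsilon}$ and $w\le uG$ above it. By (5.4),

$$E(\Lambda_0-\Lambda_{t_*})\le(e^{-y}+o(1))\big(x^2u^{-\varepsilon}+x^2r(u^{1-\varepsilon})-K\big)\to e^{-y}\Big(\frac{2\gamma}{1-\varepsilon}-K\Big).$$

In particular $E\Lambda_0$ is bounded. Letting $\varepsilon\downarrow0$ and $K\uparrow2\gamma$ shows that $\Lambda_0\Rightarrow e^{-y}A_{2\gamma}$. Proposition 5.1 with $a=0$ finishes this case.

*Younger customers when $\gamma=\infty$:* Here we truncate before taking expectations. Let

$$\mathcal D=\{N(s)\le u^2s+us/2\text{ for all }K\le s\le x^2\}.$$

With $\theta=1/(2u)$, consider the mean-one martingale

$$\exp\big(\theta(N(s)-u^2s)-u^2s(e^\theta-1-\theta)\big).$$

For large $\lambda$ we have $u^2(e^\theta-1-\theta)\le1/6$, so the martingale reaches $e^{K/12}$ on $\mathcal D^c$. Hence $P(\mathcal D^c)\le e^{-K/12}$.

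A customer who overflows at time $-t(s)$ finds $\ell$ customers on the first $\ell$ servers. The number of these who remain until time 0 is at most $N(s)$. By Erlang's theorem, as seen by the overflowing customer, this number is binomial with parameters $\ell$ and $s/x^2$. Its mean is $u^2s+us\le2u^2s$. By the Chernoff bound, it is at most $u^2s+us/2$ with probability at most $e^{-s/16}$. The overflowing customer independently survives to time 0 with probability $G(t(s))$.

Counting such customers with ages below $t_*$ gives

$$P(\mathcal N_{t_*}\setminus\mathcal N_0)\le P(\mathcal D^c)+\lambda B_\ell\int_0^{t_*}G(t)e^{-x^2r(t)/16}\,dt\le e^{-K/12}+\frac{16\lambda B_\ell}{x^2}e^{-K/16}.$$

Combine this with (5.4) and (5.7), and let $K\to\infty$. □

By Dufresne's identity [6], $2/A_\infty$ is exponential with mean one. Thus, for $\gamma=\infty$, Theorem 5.3 states that

$$d_\lambda\Big(\frac{R-\lambda}{\sqrt\lambda}-d_\lambda\Big)\Rightarrow\Gamma_1+\Gamma_2+\log2,$$

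where $\Gamma_1$ and $\Gamma_2$ are independent standard Gumbel variables.

**6. Conclusion.** Theorems 4.1 and 5.1 determine the leading asymptotics of the expected wasted space for every service time distribution with a finite mean. Theorems 5.1–5.3 give the limit law of the highest busy server whenever $E[S\log^+S]<\infty$, and for heavier tails under the stated conditions on $r(t)\log t$.

Three questions remain. We have not determined the fluctuations of $R$ when $r(t)\log t$ has no limit, or diverges without being eventually monotone. For bounded service times, we do not know whether first-fit attains the smallest possible constant in front of $\sqrt\lambda$. Finally, an extension to renewal arrivals would need substitutes for Erlang's theorem and for the identity in (3.4).

## APPENDIX

This appendix proves Proposition 5.1. We keep the notation of Section 5.2 and set

$$h=1/x,\qquad p=h(\ell-\lambda)\pi_\ell.$$

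By (1.4), $p\sim\phi(x)$ and $p/h\sim x\phi(x)$. Also $pu=\lambda\pi_\ell h\sim EL$, where $H$ and $L$ are as in Proposition 2.1. A *block* is a time interval of length $h$. A quantity is *negligible* if it is $O(e^{-Kx^2})$ for every $K$.

For $0\le g\le1$ and integers $k\ge0$, let $\psi_g(k)=1-(1-g)^k$, with $\psi_g(0)=0$. Then

$$\psi_g(H)=\sum_{k\ge0}g(1-g)^k1\{H>k\}.$$

We use the following observation twice. If $0\le\varepsilon_k\le Cpe^{-k/(2u)}$ and $\max_{k\le Ku}\varepsilon_k=o(p)$ for each $K$, then, uniformly in $g$,

$$\sum_{k\ge0}g(1-g)^k\varepsilon_k\le\min\Big\{\sup_k\varepsilon_k,\ g\sum_k\varepsilon_k\Big\}=o(p)(ug\wedge1). \tag{A.1}$$

Our first lemma concerns a single block.

LEMMA A.1. *For large $\lambda$,*

$$P(H>k)\le2pe^{-k/(2u)}\quad(k\ge0),\qquad\sup_{k\ge0}|P(H>k)-pe^{-k/u}|=o(p). \tag{A.2}$$

*Moreover, uniformly in $g\in[0,1]$ and in events $\mathcal A$,*

$$E\psi_g(H)=p\frac{ug}{1+ug}+o(p)(ug\wedge1), \tag{A.3}$$

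$$E|\psi_g(H)-\psi_g(L)|=o(p)(ug\wedge1), \tag{A.4}$$

$$E[\psi_g(H);\mathcal A]\le C(ug\wedge1)\big(p\,P(\mathcal A\cap\{H>0\})\big)^{1/2}. \tag{A.5}$$

*The lemma also holds with $2h$ and $2p$ in place of $h$ and $p$.*

PROOF. The only properties of $h$ that we use are $h\to0$ and $x^2h\to\infty$. Since $\pi_{\ell+k}\le\pi_\ell(1+1/u)^{-k}$, Proposition 3.1 gives, uniformly in $k$,

$$P(H>k)\le(1+o(1))\,p\Big(1+\frac k{x^2u}\Big)(1+1/u)^{-k}.$$

This proves the first part of (A.2). It also shows that $f_\lambda(v)=P(H>\lfloor vu\rfloor)/p$ is dominated by $Ce^{-v/2}$ and satisfies $\limsup f_\lambda(v)\le e^{-v}$ for $v\ge0$.

On the other hand, Proposition 2.1 gives

$$\int_0^\infty f_\lambda(v)\,dv=\frac{EH}{pu}\ge(1-F(h))\frac{EL}{pu}\to1.$$

Hence $f_\lambda(v)\to e^{-v}$ in $L^1(dv)$. The functions $f_\lambda$ are nonincreasing and $\limsup f_\lambda(0)\le1$, so the convergence is uniform. This proves (A.2).

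To obtain (A.3), apply (A.1) with $\varepsilon_k=|P(H>k)-p(1+1/u)^{-k}|$, and note that

$$\sum_{k\ge0}g(1-g)^k(1+1/u)^{-k}=\frac{(1+u)g}{1+ug}.$$

We have shown that $EH\sim pu\sim EL$. Also $E(L-H)^+\le EL^0=o(pu)$. Therefore $E|H-L|=o(pu)$. The left-hand side of (A.4) is thus at most $gE|H-L|=o(p)\,ug$.

For a second bound, note that $\psi_g$ is concave with $\psi_g(0)=0$ and $\psi_g\le1$. Hence $|\psi_g(H)-\psi_g(L)|\le|H-L|/H$ when $H>0$, while the difference vanishes when $H=0$. For each $\varepsilon>0$, the left-hand side of (A.4) is therefore at most

$$P(0<H\le\varepsilon u)+\frac{E|H-L|}{\varepsilon u}\le(\varepsilon+o(1))p.$$

The two bounds prove (A.4).

Finally, $\psi_g(H)\le(ug\wedge1)(1+H/u)1\{H>0\}$, and $E[(1+H/u)^2;H>0]\le Cp$ by (A.2). The Cauchy–Schwarz inequality gives (A.5). □

We next show that two nearby blocks rarely both exceed $\ell$.

LEMMA A.2. *Let $H_0,H_1,\dots$ be the analogues of $H$ for consecutive blocks. Then*

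$$\sum_{1\le j\le1+\tau/h}P(H_0>0,H_j>0)^{1/2}=o(p^{1/2}).$$

PROOF. By Lemma A.1,

$$P(H_0>0,H_1>0)=2P(M_h>\ell)-P(M_{2h}>\ell)=o(p).$$

For $j\ge2$, let $d=(j-1)h$ be the gap between the two blocks. Divide each block into $\lceil x^4\rceil$ equal pieces. By (2.1), outside an event of negligible probability, $Q$ stays within $u$ of its initial value on every piece. In that case, $H_0>0$ and $H_j>0$ imply $Q(s)+Q(t)\ge2\ell-2u$ for one of $O(x^8)$ pairs of grid points with $|s-t|\ge d$.

For such a pair, put $\rho=r(|s-t|)\le r(d)$. For small $\theta>0$,

$$\begin{aligned}\log Ee^{\theta(Q(s)+Q(t)-2\lambda)}&=2\lambda(1-\rho)(e^\theta-1-\theta)+\lambda\rho(e^{2\theta}-1-2\theta)\\&\le\lambda\theta^2(1+r(d))+C\lambda\theta^3.\end{aligned}$$

Apply the Chernoff bound with $\theta=1/(u(1+r(d)))$, for which $\lambda\theta^3\to0$. This gives

$$P(H_0>0,H_j>0)\le Cx^8\exp\Big(-\frac{x^2}{1+r(d)}\Big).$$

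Since $1-r$ is concave, nondecreasing and zero at the origin,

$$\frac1{1+r(d)}-\frac12\ge\frac{1-r(d)}4\ge4c_0(d\wedge1).$$

There are at most $x$ gaps with $h\le d\le1$, and at most $x\tau$ gaps with $1<d\le\tau$. The terms with $j\ge2$ therefore sum to at most

$$Cx^5p^{1/2}\big(e^{-2c_0x}+\tau e^{-2c_0x^2}\big)=o(p^{1/2}).\qquad\square$$

The last lemma describes the effect of the long customers. Let $\mathcal L$ be the $\sigma$-field that they generate.

LEMMA A.3. *Let $m_g=E[\psi_g(H)\mid\mathcal L]$. Uniformly in $g\in[0,1]$ and $t\in[0,h]$,*

$$E|m_g-Z(t)E\psi_g(H)|=o(p)(ug\wedge1),\qquad Em_g^2=o(p)(ug\wedge1).$$

PROOF. Let

$$\varepsilon_k=E\big|P(H>k\mid\mathcal L)-Z(t)P(H>k)\big|\le2P(H>k).$$

By (A.1) and (A.2), the first assertion follows once we show that $\max_{k\le Ku}\varepsilon_k=o(p)$ for each $K$.

Fix $0<\eta\le1/8$. Let $\mathcal G\in\mathcal L$ be the event that

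$$\sup_{0\le s\le h}|J(s)-J(t)|\le\eta u\qquad\text{and}\qquad|J(t)-\lambda\sigma|\le\eta(\ell-\lambda).$$

Long customers arrive at rate $\lambda G(\tau)\le\lambda/\tau$, and $\sigma\to0$. By (2.1) and Bernstein's inequality, $P(\mathcal G^c)$ is negligible.

The short customers form an $M/GI/\infty$ queue independent of $\mathcal L$. Its load is $\mu=\lambda(1-\sigma)$, and its mean service time tends to one. On $\mathcal G$, the event $H>k$ forces this queue to exceed

$$\nu=\ell-J(t)+k-\lceil\eta u\rceil$$

during the block. Since $u=o(\ell-\lambda)$, for $k\le Ku$ and large $\lambda$, every integer $n$ between $\ell-J(t)$ and $\nu$ satisfies

$$\Big|\frac{n-\mu}{\ell-\lambda}-1\Big|\le2\eta,\qquad\Big|u\log\frac n\mu-1\Big|\le3\eta.$$

Apply Proposition 3.1 to the short customers, after rescaling time by their mean service time. Then use $\pi_n^\mu/\pi_{n-1}^\mu=\mu/n$. On $\mathcal G$ and for large $\lambda$, we obtain

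$$P(H>k\mid\mathcal L)\le(1+3\eta)h(\ell-\lambda)\pi_\nu^\mu\le(1+C_K\eta)\,h(\ell-\lambda)e^{-k/u}\pi^\mu_{\ell-J(t)}, \tag{A.6}$$

where $C_K$ depends only on $K$. By Lemma 3.1, for $0\le j\le\ell$,

$$\pi^\mu_{\ell-j}\,\pi_j^{\lambda\sigma}=\pi_\ell\binom\ell j\sigma^j(1-\sigma)^{\ell-j}\le\frac{\pi_\ell\,\pi_j^{\ell\sigma}}{1-\sigma}.$$

Since $\pi_j^{\ell\sigma}=(1+1/u)^je^{-\lambda\sigma/u}\,\pi_j^{\lambda\sigma}$, it follows that $\pi^\mu_{\ell-J(t)}\le\pi_\ell Z(t)/(1-\sigma)$. Hence, on $\mathcal G$,

$$P(H>k\mid\mathcal L)\le(1+C_K\eta+o(1))\,pe^{-k/u}Z(t).$$

The difference that defines $\varepsilon_k$ has mean zero, so $\varepsilon_k$ is twice the mean of its positive part. By (A.2),

$$\varepsilon_k\le2(C_K\eta+o(1))p+2P(\mathcal G^c).$$

As $\eta$ is arbitrary, the first assertion is proved.

For the second assertion, take $k=0$ and $\eta=1/8$. The first inequality in (A.6), together with (1.4), shows that $m_g\le P(H>0\mid\mathcal L)=o(1)$ uniformly on $\mathcal G$. Therefore

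$$Em_g^2\le o(1)E\psi_g(H)+E[\psi_g(H);\mathcal G^c].$$

Now apply (A.3) and (A.5). □

PROOF OF PROPOSITION 5.1. Let $t_j=a+jh$. Let $L_j$ and $H_j$ be the analogues of $L$ and $H$ for the block $[-t_{j+1},-t_j]$. By (2.2), $P(\mathcal N_a)$ lies between the two values of

$$E\prod_{j\ge0}(1-\psi_{g_j}(L_j)) \tag{A.7}$$

obtained by taking $g_j=G(t_j)$ for all $j$, or $g_j=G(t_{j+1})$ for all $j$. Fix either choice, and write $w_j=ug_j/(1+ug_j)$. Since $w$ is monotone with values in $[0,1]$,

$$\sum_j\int_{t_j}^{t_{j+1}}|w(t)-w_j|\,dt\le h. \tag{A.8}$$

Since $E\Lambda_a$ is bounded, it follows that

$$p\sum_j(ug_j\wedge1)\le2p+\frac{2p}h\int_a^\infty w(t)\,dt=O(1). \tag{A.9}$$

Set $\xi_j=\psi_{g_j}(H_j)$ and $m_j=E[\xi_j\mid\mathcal L]$. By (A.4) and (A.9), the expression (A.7) equals $E\prod_j(1-\xi_j)+o(1)$.

Given $\mathcal L$, each $\xi_j$ is an increasing function of the Poisson process of short customers. Bounded increasing functions of a Poisson process have nonnegative covariance, by the Harris inequality ([12], Theorem 20.4). We now use an argument of Newman [15]. Both $-\prod_{i<j}(1-\xi_i)$ and $\sum_{i<j}\xi_i+\prod_{i<j}(1-\xi_i)$ are increasing in the $\xi_i$. Consequently,

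$$0\le\operatorname{Cov}\Big(\prod_{i<j}(1-\xi_i),\,1-\xi_j\,\Big|\,\mathcal L\Big)\le\sum_{i<j}\operatorname{Cov}(\xi_i,\xi_j\mid\mathcal L).$$

Induction on the number of factors, followed by passage to the limit, gives

$$0\le E\Big[\prod_j(1-\xi_j)\,\Big|\,\mathcal L\Big]-\prod_j(1-m_j)\le\sum_{i<j}\operatorname{Cov}(\xi_i,\xi_j\mid\mathcal L). \tag{A.10}$$

No short customer meets two blocks that are more than $\tau$ apart, so the corresponding covariances vanish. Each remaining covariance has mean at most $E[\xi_i;H_j>0]$. By (A.5), Lemma A.2 and (A.9), the right-hand side of (A.10) has mean $o(1)$.

Next, Lemma A.3 and (A.9) give

$$E\Big|\prod_j(1-m_j)-e^{-\sum_jm_j}\Big|\le\sum_jEm_j^2\to0.$$

It remains to compare $\sum_jm_j$ with $\Lambda_a$. Average the first assertion of Lemma A.3 over the block, and use (A.3). Uniformly in $j$,

$$E\Big|m_j-\frac ph\,w_j\int_{t_j}^{t_{j+1}}Z(-t)\,dt\Big|=o(p)(ug_j\wedge1).$$

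Sum over $j$, and use (A.8), (A.9) and $p/h\sim x\phi(x)$. This yields $E|\sum_jm_j-\Lambda_a|\to0$. Both versions of (A.7) therefore equal $Ee^{-\Lambda_a}+o(1)$, which proves the proposition. □
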